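\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Flat Spacelike Hypersurfaces of Spherically Symmetric
Static Spacetimes: Uniqueness without Symmetry, and Its Exceptions}\\[1cm]
\textbf{Abstract}
\end{center}

\begin{quotation}
Beig and Siddiqui proved that the flat, spherically symmetric slices
of a spherically symmetric static spacetime are unique up to time
translation and reflection. They left aside slices without symmetry.
We treat these for an arbitrary metric of this kind, with no field
equations and no global or asymptotic assumptions. Every flat
spacelike hypersurface is spherically symmetric unless the metric
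satisfies Karmarkar's condition for embedding class one on an interval
of radii. Where the mass function is positive the converse holds:
under Karmarkar's condition, every spacelike hyperplane in a tangent
space is tangent to a flat hypersurface. Both statements extend to
hypersurfaces of any constant curvature, in all spacetime dimensions
from four upwards. In four dimensions we list all the metrics, with
mass function of any sign, that admit a non-symmetric flat slice.
\end{quotation}

\section{Introduction}

A \emph{slicing} of a spacetime is a family of disjoint spacelike
hypersurfaces that fills it. The choice of slicing is usually narrowed
by a geometric condition on the leaves, and one then asks how much
freedom remains. In Minkowski space, for example, the hyperplanes
$t=vz+\mathrm{const}$ form a slicing by intrinsically flat leaves for
every $|v|<1$. Only for $v=0$ are the leaves invariant under rotations
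about the spatial origin. Uniqueness among symmetric slicings is thus
weaker than uniqueness among all slicings.

Flat slicings of spherically symmetric spacetimes have been
constructed by several methods \cite{GO,HQS,HM}, and they underlie a
Hamiltonian treatment of black holes \cite{HW}. For spherically
symmetric static spacetimes (SSSS), Beig and Siddiqui \cite{BS} showed
that the flat hypersurfaces of the form $t=F(r)$ are exactly the
Painlev\'e--Gullstrand slices. They noted that a general height
function leads to a system of partial differential equations, which
they did not study. Akbar \cite{Ak} extended their result to slices of
constant curvature in any dimension. He also remarks that the symmetry
assumption can be dropped, since a space of constant curvature is
maximally symmetric \cite[Theorem 3.1 and Remark 3.1]{Ak}. His
argument, however, starts from $t=F(r)$, and isometries of a slice need
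not extend to the spacetime. We shall see that for general
hypersurfaces the conclusion can fail. De Felice \emph{et al.}\
\cite[Appendix A]{DF} studied the flatness equations perturbatively
about the symmetric slices of the Schwarzschild--de Sitter metric. In
Riemannian geometry, hypersurfaces of constant curvature have been
classified in products of two space forms; see \cite{MT,CT,KNT} and
the references there.

In this paper we treat the full nonlinear system for an arbitrary SSSS
of dimension $D\ge4$, and for hypersurfaces of any constant curvature
$c$. The answer is governed by one function $W(r)$, quadratic in the
curvature. For $c=0$, the equation $W=0$ is the condition of Eiesland
and Karmarkar \cite{Ei,Ka} (see also \cite{PS}) that arises when the
spacetime is embedded in a flat space of one more dimension. Section 2
shows that a slice of constant curvature is spherically symmetric
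wherever $W\neq0$. Section 3 proves the converse and finds all the
exceptional four-dimensional metrics for $c=0$. Section 4 gives
examples. It also shows that the result of Section 2 needs staticity
when $D=4$ but not when $D\ge5$.

\section{Hypersurfaces of Constant Curvature in Spherically Symmetric
Static Spacetimes}

We write the metric as
\begin{equation}
g=-N(r)^2dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2 , \label{metric}
\end{equation}
where $N$ and $f$ are smooth and positive on an open interval
$I\subset(0,\infty)$, and $d\Omega^2$ is the metric of the unit sphere
$S^{D-2}$. Fix $c\in\mathbb R$. A \emph{$c$-slice} is a smooth
spacelike hypersurface $\Sigma$, however small, of constant sectional
curvature $c$. Since $\partial_t$ is timelike, $\Sigma$ is locally a
graph $t=F(r,\omega)$ with $\omega\in S^{D-2}$. A point of $\Sigma$ is
\emph{tilted} if $\bar\nabla F\neq0$ there, where $\bar\nabla$ is the
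derivative on the unit sphere. We call $\Sigma$ \emph{symmetric} if it
has no tilted point.

A symmetric hypersurface has curvature $c$ exactly when
$1/f-N^2F'^2=1/(1-cr^2)$. This requires $f\le 1-cr^2$. Where the
inequality is strict, it gives the slices of \cite{BS,Ak},
\begin{equation}
t=t_0\pm\int\frac1N\sqrt{\frac1f-\frac1{1-cr^2}}\;dr . \label{PG}
\end{equation}

\subsection{The Gauss equation}

Put $e_0=N^{-1}\partial_t$ and $e_1=\sqrt f\,\partial_r$. A prime
denotes $d/dr$ and a dot denotes $\sqrt f\,d/dr$. Let
\[
\sigma=\sqrt f/r,\qquad \gamma=\dot N/N .
\]
The non-zero derivatives of $e_0$ and $e_1$ are
$\nabla_{e_0}e_0=\gamma e_1$, $\nabla_{e_0}e_1=\gamma e_0$, and
$\nabla_Ye_1=\sigma Y$ for $Y$ tangent to the spheres. Complete
$e_0,e_1$ to an orthonormal frame by vectors $e_A$, $A\geq2$. The
curvature operator is diagonal in this frame. The sectional curvatures
of the planes $e_0\wedge e_1$, $e_0\wedge e_A$, $e_1\wedge e_A$ and
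$e_A\wedge e_B$, each diminished by $c$, are respectively
\begin{equation}
a=-\frac{\ddot N}{N}-c,\quad b=-\frac{fN'}{rN}-c,\quad
q=-\frac{f'}{2r}-c,\quad k=\frac{1-f}{r^2}-c . \label{curv}
\end{equation}
Thus the slices (\ref{PG}) occupy the region $k>0$. For $c=0$ this is
where the mass function is positive. Define
\begin{equation}
W=ak-bq,\qquad
\Psi=\sigma(b-a)+\gamma(q-b)
=\frac{f^{3/2}}{N^2}\left(\frac{NN'}{r}\right)' . \label{W}
\end{equation}
Differentiating (\ref{curv}) gives the Bianchi identities
\begin{equation}
(r^2k)'=2rq,\qquad
\dot b=\sigma(a-b)+\gamma(q-b)=2\sigma(a-b)+\Psi . \label{bianchi}
\end{equation}

Near a tilted point, choose $e_2$ along $\bar\nabla F$, and let $e_3$
be any unit vector tangent to the sphere and orthogonal to $e_2$. The
unit normal of $\Sigma$ is
\[
n=\Gamma(e_0+Ue_1+Ve_2),\qquad U=N\sqrt f\,F_r,\quad
V=\frac Nr|\bar\nabla F|>0,
\]
where $\Gamma=(1-U^2-V^2)^{-1/2}$. The vectors
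\[
X_1=e_1+Ue_0,\qquad X_2=e_2+Ve_0,\qquad X_3=e_3
\]
are tangent to $\Sigma$. Let $K(X,Y)=g(\nabla_Xn,Y)$ be the extrinsic
curvature, and write $K$ also for its $3\times3$ matrix on
$X_1,X_2,X_3$. The indices $i,j$ always take the values $1,2$.
Differentiating $n/\Gamma$ gives
\begin{equation}
\begin{aligned}
X_1U&=K_{11}/\Gamma-\gamma U(1-U^2), &
X_1V&=K_{12}/\Gamma+\gamma U^2V,\\
X_2U&=K_{21}/\Gamma+\sigma V-\gamma V(1-U^2),\quad &
X_2V&=K_{22}/\Gamma-\sigma U+\gamma UV^2,
\end{aligned} \label{dUV}
\end{equation}
and
\begin{equation}
K_{i3}=\Gamma V\,g(\nabla_{X_i}e_2,e_3). \label{Ki3}
\end{equation}

By the Gauss equation, $\Sigma$ has curvature $c$ if and only if
\[
K(X,X)K(Y,Y)-K(X,Y)^2=\mathcal R(X\wedge Y)
\]
for all tangent $X,Y$. Here $\mathcal R$ is the diagonal quadratic
form with entries $-a,-b,q,k$ on the four types of plane listed above.
Apply this identity and its polarization to $X_2\wedge X_3$,
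$X_3\wedge X_1$ and $X_1\wedge X_2$. The matrix of cofactors of $K$ is
found to be
\begin{equation}
\adj K=\begin{pmatrix}\adj H&0\\0&E\end{pmatrix}, \label{gauss}
\end{equation}
where
\[
H=\begin{pmatrix}q-bU^2&-bUV\\-bUV&k-bV^2\end{pmatrix},\qquad
E=q-bU^2-aV^2 .
\]
For $D=4$, Eq.~(\ref{gauss}) is also sufficient for $\Sigma$ to have
curvature $c$. The function $W$ enters through the identity
\begin{equation}
\det H=kE+V^2W. \label{detH}
\end{equation}
We shall use the vector $Z=bUX_1+aVX_2$. Its components $Z^j$ satisfy
\begin{equation}
H_{1j}Z^j=bUE,\qquad H_{2j}Z^j=V(W+bE). \label{HZ}
\end{equation}
Since $X_2r=0$, Eq.~(\ref{dUV}) gives
\begin{equation}
X_2E=-\frac2\Gamma K(X_2,Z)-2UV(\Psi-\gamma E). \label{X2E}
\end{equation}

\begin{lemma}\label{alg}
At a tilted point of a $c$-slice the following hold.

\textup{(a)} If $E\neq0$, then $K_{13}=K_{23}=0$,
$K_{33}K_{ij}=H_{ij}$ and $\det(K_{ij})=E$. In particular
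\begin{equation}
K_{33}^2\,E=kE+V^2W. \label{K33}
\end{equation}

\textup{(b)} If $E=0$, then $W=0$. If in addition $U\ne0$, then
$K(X_2,Z)=0$.
\end{lemma}

\begin{proof}
(a) The last column of $K\adj K=(\det K)\,\mathrm{Id}$ gives
$K_{i3}E=0$. The other statements then follow from (\ref{gauss}) and
(\ref{detH}).

(b) Now $\adj K$ is singular. Hence $K$ is singular, and $\adj K$ has
rank at most one. So $\det H=0$, and $W=0$ by (\ref{detH}). By
(\ref{HZ}), $Z\in\ker H$. If $H\neq0$, this kernel is the image of
$\adj H$, which $K$ annihilates because $K\adj K=0$. If $H=0$ and
$U\ne0$, then $b=q=0$. In that case $E=0$ gives $a=0$, so $Z=0$.
\end{proof}

For the rest of this section we suppose that $W\neq0$ at a tilted
point of a $c$-slice, and derive a contradiction. By
Lemma~\ref{alg}(b), $E\neq0$ near this point, so Lemma~\ref{alg}(a)
applies.

\subsection{Five or more dimensions}\label{high}

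Let $D\ge5$. The admissible vectors $e_3$ are the unit vectors of a
space of dimension $D-3\ge2$. In the relation $K_{33}K_{ij}=H_{ij}$,
the matrices $H$ and $(K_{ij})\ne0$ do not depend on $e_3$, so neither
does $K_{33}$. Thus $K=K_{33}\,g$ on this space. The Gauss equation
for a plane in it gives $K_{33}^2=k$. Then (\ref{K33}) gives $V^2W=0$,
a contradiction.

\subsection{Four dimensions}

Let $D=4$. Here the Gauss equation has to be differentiated.

\medskip\noindent\emph{Reduction to two variables.}
For each $r$, the field $\bar e=re_2$ is a unit vector field on part of
the unit sphere. By (\ref{Ki3}), the equations $K_{13}=0$ and
$K_{23}=0$ say that $\bar e$ is independent of $r$ and geodesic. Hence
there are local coordinates on the sphere in which
\[
\bar e=\partial_\theta,\qquad
d\Omega^2=d\theta^2+J(\theta,\phi)^2d\phi^2,\qquad J_{\theta\theta}=-J .
\]
Since $\bar\nabla F$ is parallel to $\bar e$, we have $F=F(r,\theta)$.
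The induced metric is therefore
\[
h+(rJ)^2d\phi^2,\qquad h=\frac{dr^2}{f}+r^2d\theta^2-N^2dF^2,
\]
and $h$ is independent of $\phi$. In such a metric, the plane spanned
by $\partial_\phi$ and a unit vector $X$ orthogonal to it has curvature
$-\Hess_h(rJ)(X,X)/(rJ)$.

We now work on one surface $\phi=\phi_0$. After shifting $\theta$ and
rescaling $\phi$, we may assume $J(\theta,\phi_0)=\sin\theta$. The
function $\rho=r\sin\theta>0$ then satisfies $\Hess_h\rho=-c\rho\,h$.
It follows that
\[
|d\rho|_h^2+c\rho^2=1+\lambda
\]
for some constant $\lambda$. The normal derivative of $\rho$ is
\begin{equation}
p=n(\rho)=\Gamma(\sigma\rho U+V\cos\theta). \label{p}
\end{equation}
We have $|d\rho|_h^2=f\sin^2\theta+\cos^2\theta+p^2
=1-(k+c)\rho^2+p^2$, and so
\begin{equation}
p^2=\lambda+k\rho^2 . \label{one}
\end{equation}
Moreover $K_{33}=\Gamma(\sigma U+V\cot\theta/r)=p/\rho$. With
(\ref{one}), Eq.~(\ref{K33}) becomes
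\begin{equation}
\lambda E=\rho^2V^2W . \label{two}
\end{equation}
In particular $\lambda\neq0$.

\medskip\noindent\emph{A third algebraic relation.}
Restrict $(r,\theta)$ to a small rectangle on which $\cos\theta\neq0$.
There $p\ne0$. Indeed, $p=0$ would give $H=0$, hence $bU=0$. If $U=0$,
then (\ref{p}) gives $p\neq0$. If $b=0$, then $H=0$ gives $k=0$, so
$W=0$. Both are impossible. We may therefore write
\[
K_{ij}/\Gamma=\mu H_{ij},\qquad \mu=\frac{\rho}{p\Gamma}.
\]
Apply $X_2$ to (\ref{two}) and divide by $2V$. Using
$X_2\rho=\cos\theta$ together with (\ref{dUV}), (\ref{HZ}) and
(\ref{X2E}), we obtain
\[
-\lambda\mu(W+bE)-\lambda U(\Psi-\gamma E)
=\rho VW\cos\theta
+\rho^2W\left[\mu(k-bV^2)-\sigma U+\gamma UV^2\right].
\]
By (\ref{two}), the terms containing $E$ cancel those containing
$V^2$. By (\ref{one}) and (\ref{p}),
$\mu(\lambda+k\rho^2)=\sigma\rho^2U+\rho V\cos\theta$. What remains is
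\begin{equation}
\lambda\Psi\,U+2W\rho V\cos\theta=0 . \label{three}
\end{equation}
Hence $\Psi\neq0$, and
\[
U=\eta(r)\,V\sin\theta\cos\theta,\qquad \eta=-\frac{2rW}{\lambda\Psi}.
\]

\medskip\noindent\emph{Elimination of $U$ and $V$.}
Put $x=\sin^2\theta$. Equation (\ref{two}) now reads
\[
\lambda q=V^2P(x),\qquad
P(x)=\lambda a+r^2Wx+\lambda b\,\eta^2x(1-x).
\]
If $q$ vanished at some radius, then $P$ would vanish there on an
interval of $x$. This would give $a=0$ and so $W=0$. Thus $q\ne0$.
Divide (\ref{one}) by $\Gamma^2V^2$ and substitute
$V^{-2}=P/(\lambda q)$. The result is
\begin{equation}
(1-x)\bigl(1+\sqrt f\,\eta\,x\bigr)^2
=(\lambda+r^2kx)\left[\frac{P(x)}{\lambda q}-1-\eta^2x(1-x)\right].
\label{poly}
\end{equation}
For each $r$, both sides are polynomials in $x$ that agree on an
interval. They therefore agree for all $x$. Setting $x=0$ and $x=1$
gives
\[
\lambda(a-q)=q,\qquad
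(\lambda+r^2k)\left[\lambda(a-q)+r^2W\right]=0 .
\]
Since $(r^2k)'=2rq\neq0$, we may shrink the interval of radii so that
$\lambda+r^2k\neq0$. Then $a=(1+\lambda^{-1})q$ and $r^2W=-q$.
Inserting $W=ak-bq$ and dividing by $q$, we find
\[
r^2b=1+(1+\lambda^{-1})\,r^2k .
\]
Differentiation gives $(r^2b)'=2ra$, that is, $\dot b=2\sigma(a-b)$.
By (\ref{bianchi}) this means $\Psi=0$, which contradicts
(\ref{three}).

\medskip
Thus $W=0$ at every tilted point, in every dimension. The radii of the
tilted points form an open set, so we have proved the following.

\begin{theorem}\label{main}
Let $D\geq4$ and $c\in\mathbb R$. If a $c$-slice of the metric
\textup{(\ref{metric})} has a tilted point at radius $r_0$, then $W$
vanishes identically near $r_0$. Consequently, if $W$ does not vanish
identically on any open interval, then every $c$-slice is symmetric.
In that case no $c$-slice meets the region $k<0$, and every connected
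$c$-slice in the region $k>0$ is part of one of the hypersurfaces
\textup{(\ref{PG})}.
\end{theorem}

\section{The Exceptional Spacetimes}

\subsection{Sections by null hyperplanes}\label{null}

Suppose that $W\equiv0$ and $k>0$ on an interval. We combine two known
ideas: the class one embedding of \cite{Ei,Ka}, and the link between
null hyperplanes and submanifolds with null second fundamental form
(see, e.g., \cite{An}).

In the frame $e_0,e_1,e_A$ put
\[
S=\diag(s_0,s_1,s_2,\dots,s_2)=k^{-1/2}\diag(b,q,k,\dots,k).
\]
Then $s_0s_1=a$, $s_0s_2=b$, $s_1s_2=q$ and $s_2^2=k$. These are the
Gauss equations for a timelike hypersurface with shape operator $S$ in
a Lorentzian space form $\tilde M$ of curvature $c$. The Codazzi
equations reduce to $\dot s_0=\gamma(s_1-s_0)$ and
$\dot s_2=\sigma(s_1-s_2)$, and these follow from (\ref{bianchi}) and
$ak=bq$. By the fundamental theorem of hypersurfaces \cite{Eis}, the
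spacetime embeds locally and isometrically in $\tilde M$, with shape
operator $S$ and a spacelike unit normal $\xi$. We take $\tilde M$ to
be Minkowski space if $c=0$. Otherwise we take the quadric
$\langle y,y\rangle=1/c$ in a flat space of dimension $D+2$.

Let $n_0$ be any unit timelike vector at a point $y_0$ of the
spacetime. Put $\ell=n_0\pm\xi(y_0)$, a constant null vector. On the
spacetime, the function $\langle\ell,y-y_0\rangle$ has gradient $n_0$
at $y_0$. Near $y_0$ its zero set $\Sigma$ is therefore a spacelike
hypersurface orthogonal to $n_0$. Along $\Sigma$ the vector $\ell$ is
null, tangent to $\tilde M$ and normal to $\Sigma$, so it is a non-zero
multiple of $n\pm\xi$. Since $\ell$ is constant,
\begin{equation}
K(X,Y)=\pm g(SX,Y)\quad\text{for $X,Y$ tangent to }\Sigma. \label{KS}
\end{equation}
The contributions of $K$ and $S$ to the Gauss equation of $\Sigma$ in
$\tilde M$ cancel, so $\Sigma$ has curvature $c$. Together with
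Theorem~\ref{main}, this gives the following.

\begin{theorem}\label{conv}
Let $D\ge4$ and $c\in\mathbb R$, and suppose that $k>0$ on $I$. A
non-symmetric $c$-slice exists if and only if $W$ vanishes on an open
interval. Over such an interval, every spacelike hyperplane in every
tangent space is tangent to a $c$-slice.
\end{theorem}

Conversely, let $\Sigma$ be a connected spacelike hypersurface that
satisfies (\ref{KS}) with a fixed sign. Each derivative of $n\pm\xi$
along $\Sigma$ is tangent to $\tilde M$, normal to $\Sigma$, and
orthogonal to the null vector $n\pm\xi$. It is therefore a multiple of
$n\pm\xi$. So this vector has constant direction, and $\Sigma$ lies in
a null hyperplane. We use this in Section~\ref{explicit}.

\subsection{The complete list for flat slices in four dimensions}

For the rest of Section 3 let $D=4$ and $c=0$, and allow $k$ to have
any sign. Where $k\neq0$ we have
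\[
\left(\frac{\dot N}{\sqrt{|1-f|}}\right)^{\!\displaystyle\cdot}
=-\frac{NW}{k\sqrt{|1-f|}} .
\]
On an interval where $k\ne0$, the equation $W=0$ is thus equivalent to
\begin{equation}
fN'^2=\kappa^2|1-f|\quad\text{for a constant }\kappa\ge0. \label{karm}
\end{equation}

\begin{lemma}\label{deg}
If $E\equiv0$ on a connected open set of tilted points of a flat
slice, then $N^2=A+Br^2$ there, with $A$ and $B$ constant.
\end{lemma}

\begin{proof}
Where $U\neq0$, Lemma~\ref{alg}(b) and (\ref{X2E}) give $\Psi=0$. On an
open set where $U\equiv0$, Eq.~(\ref{dUV}) gives $K_{11}=0$ and
$K_{12}=\Gamma(\gamma-\sigma)V$. By (\ref{gauss}),
$\det(K_{ij})=E=0$, so $\gamma=\sigma$. Then $N/r$ is locally constant,
and again $\Psi=0$. By continuity $\Psi\equiv0$, and (\ref{W}) gives
the claim.
\end{proof}

\noindent\emph{Necessary conditions.}
Take a non-symmetric flat slice. Shrink it so that it is connected, all
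its points are tilted, and either $k>0$, $k<0$ or $k\equiv0$ on it. By
Theorem~\ref{main}, $W\equiv0$ on it. The case $k>0$ is covered by
Theorem~\ref{conv} and (\ref{karm}), so let $k\le0$.

Suppose $E\neq0$ on an open set. There (\ref{K33}) gives $K_{33}^2=k$,
so $k=K_{33}=0$ and $H=0$. Hence $b=q=0$, so $N$ is locally constant
and $a=0$. This gives $E=0$, a contradiction. Thus $E\equiv0$, and
$N^2=A+Br^2$ by Lemma~\ref{deg}.

If $B=0$, then $a=b=0$ and $q=E=0$, so $N$ and $f$ are both constant.
If $B\neq0$, then (\ref{karm}) or $k\equiv0$ gives
\begin{equation}
N^2=A+Br^2,\qquad \frac1f=1+\frac{Cr^2}{A+Br^2}, \label{quadric}
\end{equation}
with a constant $C\le0$. For these metrics put
$\Delta=N^2/f=A+(B+C)r^2>0$. Then
\begin{equation}
a=-\frac{AB}{\Delta^2},\quad b=-\frac B\Delta,\quad
q=\frac{AC}{\Delta^2},\quad k=\frac C\Delta,\qquad W=\Psi=0,
\label{qcurv}
\end{equation}
and the equation $E=0$ becomes
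\begin{equation}
B(\Delta U^2+AV^2)=-AC . \label{conic}
\end{equation}
It must have a solution with $V>0$ and $U^2+V^2<1$. If $C=0$, this
forces $A\leq0$. If $C<0$, it forces $B+C>0$. For otherwise
$0<\Delta\le A$, and (\ref{conic}) gives first $B>0$ and then
$-AC<AB$, a contradiction.

We now show that all the metrics just found do have non-symmetric flat
slices.

\medskip\noindent\emph{Existence when $B=0$ or $A=0$.}
Here $f$ is constant, and after rescaling $t$ we have $N=1$ or $N=r$.
Take $F=r\tau(\omega)$ in the first case and $F=\tau(\omega)$ in the
second. In both cases $K(X_1,\cdot)=0$ and $E=H_{11}=H_{12}=0$. On
$X_2,X_3$ the matrix of $K$ is that of
$(\Gamma/r)(\bar\nabla^2\tau+f\tau\,\mathrm{Id})$ or
$(\Gamma/r)\bar\nabla^2\tau$, respectively. So (\ref{gauss}) reduces to
one Monge--Amp\`ere equation on the sphere:
\begin{equation}
\begin{aligned}
\det(\bar\nabla^2\tau+f\tau\,\mathrm{Id})
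&=(1-f)(1-f\tau^2-|\bar\nabla\tau|^2) &&\text{if }N=1,\\
\det\bar\nabla^2\tau
&=(1-|\bar\nabla\tau|^2)(1-f+f|\bar\nabla\tau|^2) &&\text{if }N=r.
\end{aligned}\label{MA}
\end{equation}
In polar coordinates, either equation can be solved for
$\tau_{\theta\theta}$ wherever the $\phi\phi$ entry of the matrix on the
left is non-zero. Prescribe small analytic data $\tau$ and
$\tau_\theta\neq0$ on an arc of a circle of latitude, with this entry
non-zero. The Cauchy--Kovalevskaya theorem then gives a tilted flat
slice. This works for every constant $f>0$.

\medskip\noindent\emph{Existence when $AB\neq0$.}
Let $-B<C<0$, or let $C=0$ and $A<0$. Fix a radius $r_0$, and choose a
solution of (\ref{conic}) with $V>0$ and $U^2+V^2<1$. For $C<0$ take
$U=0$ and $V^2=-C/B$. For $C=0$ take a small solution of
$\Delta U^2=-AV^2$.

We look for an axisymmetric slice, with $\theta$ the usual polar angle
and $\rho=r\sin\theta$. Regard $E$ and the expression (\ref{p}) for $p$
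as functions of four independent variables $(r,\theta,U,V)$. Since
$\partial E/\partial V=-2aV\neq0$, the equation $E=0$ defines a regular
curve in the $(U,V)$-plane at $r=r_0$. Along it, $(\Gamma U,\Gamma V)$
is non-zero and has non-zero velocity. As
$p=\sqrt f\sin\theta\,\Gamma U+\cos\theta\,\Gamma V$, we can choose
$\theta_0\in(0,\pi)$ so that both $p$ and its derivative along the
curve are non-zero at the chosen point. By the implicit function
theorem, the equations
\begin{equation}
E=0,\qquad p^2-k\rho^2=\mathrm{const} \label{graph}
\end{equation}
define functions $U(r,\theta)$ and $V(r,\theta)$ near $(r_0,\theta_0)$.

Lift $\sqrt f\,\partial_r$ and $r^{-1}\partial_\theta$ to vector fields
$\hat X_1$ and $\hat X_2$ on $(r,\theta,U,V)$-space. Their $U$ and $V$
components are defined by the right-hand sides of (\ref{dUV}), with
$K_{ij}/\Gamma$ replaced by $\mu H_{ij}$, where $\mu=\rho/(p\Gamma)$.
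Write $\zeta=\gamma U-\mu b$. Using $b=-\sigma\gamma$,
$\sigma^2=r^{-2}-k$ and $f'=-2rq$, we find
\begin{align*}
\hat X_1(p/\Gamma)&=\rho U(b-q)+\mu\sigma\rho q+\zeta Up/\Gamma, &
\hat X_1\ln\Gamma&=\Gamma^2\mu U(q-b)-\zeta U,\\
\hat X_2(p/\Gamma)&=\rho V(b-k)+\mu k\cos\theta+\zeta Vp/\Gamma, &
\hat X_2\ln\Gamma&=\Gamma^2\mu V(k-b)-\zeta V.
\end{align*}
Hence $p\hat X_1p=\sigma q\rho^2$ and $p\hat X_2p=k\rho\cos\theta$. By
(\ref{bianchi}), this says that $\hat X_i(p^2-k\rho^2)=0$.

Next, (\ref{X2E}) and (\ref{HZ}) give $\hat X_2E=2\zeta VE$, because
$W=\Psi=0$. Also $\dot b=2\gamma(q-b)$ by (\ref{bianchi}), so
(\ref{HZ}) and (\ref{qcurv}) give
\[
\hat X_1E=\dot q-\dot bU^2-\dot aV^2-2\gamma(q-b)U^2+2\zeta UE
=2\bigl(\zeta U-\dot\Delta/\Delta\bigr)E .
\]
Both fields are therefore tangent to the surface (\ref{graph}). In
other words, $U(r,\theta)$ and $V(r,\theta)$ satisfy (\ref{dUV}) with
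$\rho H_{ij}/p$ in place of $K_{ij}$.

The symmetry $H_{12}=H_{21}$ now gives
$r^{-1}U_\theta=\sqrt f\,V_r+(\sigma-\gamma)V$. This says that the form
$N^{-1}(Uf^{-1/2}dr+rV\,d\theta)$ is closed. Let $F(r,\theta)$ be a
primitive. The hypersurface $t=F$ is spacelike and tilted, with
$K_{ij}=\rho H_{ij}/p$, $K_{i3}=0$ and $K_{33}=p/\rho$. Since
$\det H=E=0$, it satisfies (\ref{gauss}) and is flat. This completes
the proof of the following classification.

\begin{theorem}\label{list}
A four-dimensional metric \textup{(\ref{metric})} admits a flat
spacelike hypersurface that is not symmetric if and only if, on some
open interval of radii, it has one of these forms:
\begin{enumerate}
\item[\textup{(i)}] $f<1$ and $fN'^2=\kappa^2(1-f)$ for a constant
$\kappa\ge0$;
\item[\textup{(ii)}] $N$ and $f$ are constant;
\item[\textup{(iii)}] $N$ and $f$ are given by
\textup{(\ref{quadric})}, with either $-B<C<0$, or $C=0$ and $A\le0$.
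\end{enumerate}
\end{theorem}

\subsection{The slices of the main family}\label{explicit}

Family (i) contains a free function, while (ii) and (iii) contain only
constants. A metric of family (i) embeds in five-dimensional Minkowski
space by $(y^1,y^2,y^3)=r\omega$ and
\[
\begin{aligned}
y^0&=\kappa^{-1}N\sinh\kappa t,\quad & y^4&=\kappa^{-1}N\cosh\kappa t
&&\text{if }\kappa>0,\\
y^0&=Nt, & y^4&=\textstyle\int\sqrt{1/f-1}\,dr &&\text{if }\kappa=0 .
\end{aligned}
\]
By rotational symmetry and the Gauss equation, the shape operator is
$S$ for one choice of $\xi$. After a rotation, any null hyperplane can
be written as
\begin{equation}
y^0=y^4\cos\chi+y^3\sin\chi+\mathrm{const},\qquad 0\le\chi\le\pi .
\label{plane}
\end{equation}
The values $\chi=0,\pi$ give the symmetric slices (\ref{PG}).

If $\kappa>0$, assume that $N^2$ is not of the form $A+Br^2$ on any
interval. If $\kappa=0$, assume that $f$ is not constant on any
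interval. Let $\Sigma$ be a connected flat slice. Then $E\neq0$ on a
dense subset of its tilted points. This follows from Lemma~\ref{deg}
when $\kappa>0$, and from $E=q$ when $\kappa=0$. At such points
Lemma~\ref{alg}(a) gives $K_{33}=\pm\sqrt k$ and
$K_{ij}=\pm H_{ij}/\sqrt k$, which is (\ref{KS}). On an open set without
tilted points $\Sigma$ is locally one of the slices (\ref{PG}), so
(\ref{KS}) holds there as well.

By continuity (\ref{KS}) holds on all of $\Sigma$. Its sign is
constant, because $g(Se,e)=\sqrt k\neq0$ for a unit vector $e$ tangent
to both $\Sigma$ and the sphere. By Section~\ref{null}, $\Sigma$ lies
in a hyperplane (\ref{plane}). When $\kappa>0$ and $0<\chi<\pi$, we
write $\cos\chi=\tanh\kappa t_0$. This gives the following.

\begin{theorem}\label{slices}
Let the metric belong to family \textup{(i)} and satisfy the assumption
just made. Then every connected flat slice is part of one of the
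hypersurfaces \textup{(\ref{PG})} or, after a rotation, of one of the
hypersurfaces
\begin{align}
N(r)\sinh\kappa(t-t_0)&=\kappa\,(r\cos\theta+\delta)
&&\text{if }\kappa>0, \label{new}\\
N\,(t-t_0)&=\cos\chi\int\sqrt{1/f-1}\,dr+r\cos\theta\sin\chi
&&\text{if }\kappa=0,\nonumber
\end{align}
where $t_0$, $\delta$ and $\chi$ are constants. These hypersurfaces are
flat wherever they are spacelike.
\end{theorem}

\section{Some Examples}

\emph{Isolated systems.} Let $D=4$. Suppose that $N=1-m/r+o(1/r)$ and
$f=1-2m/r+o(1/r)$ as $r\to\infty$, with $m\neq0$, and that these
expansions may be differentiated twice. Then $W\sim3m^2/r^6$ for $c=0$,
and $W\sim-6cm/r^3$ for $c\neq0$. If $N$ and $f$ are analytic on $I$,
the zeros of $W$ are isolated. Every slice of constant curvature is
then symmetric, including a small piece far from the asymptotic region.

\medskip\noindent\emph{Metrics with $N^2=f$.} Put $w=1-f-cr^2$. Then
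\[
W=\frac{2ww''-w'^2}{4r^2}.
\]
So in any dimension all $c$-slices are symmetric, unless
$w=\pm(\alpha+\beta r)^2$ on some interval, with $\alpha,\beta$
constant. This covers the static regions of the Schwarzschild and
Reissner--Nordstr\"om spacetimes, which are the examples of \cite{BS}.

\medskip\noindent\emph{Perfect fluids.} Let $D=4$ and $c=0$. Isotropy
of the pressure reads $a+q=b+k$, and then $W=(k-q)(k+b)$. The two
factors correspond to the known perfect fluids of class one: the
solutions of constant density with $f=1-\mathrm{const}\cdot r^2$, and
those of Kohler and Chao \cite{KC}. A static fluid sphere that agrees
with neither on any shell has only symmetric flat slices.

The interior Schwarzschild solution has $f=1-r^2/R^2$ and
$N=\alpha-\beta\sqrt f$, with $\alpha,\beta>0$. It belongs to family
(i) with $\kappa=\beta/R$, and Theorem~\ref{slices} gives all its flat
slices. Their flatness can also be seen directly. For $t_0=0$,
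Eq.~(\ref{new}) is $y^0-y^3=\delta$, so the induced metric is
$(dy^1)^2+(dy^2)^2+(dy^4)^2$. As $\delta$ varies, these hypersurfaces
form a flat spacelike foliation of the dense open set
$\kappa\sinh\kappa t+N'\cos\theta\neq0$. Local isometries preserve the
pressure and the flow lines, and hence the spheres of symmetry. Unlike
the tilted hyperplanes of Minkowski space, these slices are therefore
not images of symmetric ones under isometries.

\medskip\noindent\emph{Cones.} Equation (\ref{MA}) applies to the
global monopole \cite{BV}, for which $N=1$ and $f<1$ is constant. It
also applies to the self-similar stiff fluid, for which $N=r$ and
$f=1/2$. In both, the local flat slices include a family depending on
two arbitrary analytic functions of one variable. The metrics (ii) with
$f>1$, like the metrics (iii) with $C<0$, have flat slices although
they have no symmetric ones.

\medskip\noindent\emph{Non-static metrics.} Let $g=g_Q+r^2d\Omega^2$,
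where $g_Q$ is any two-dimensional Lorentzian metric and $r$ is any
positive function on it. Let $a+c$ be the curvature of $g_Q$, and put
\[
k=\frac{1-g_Q(\nabla r,\nabla r)}{r^2}-c,\qquad
L=-\frac{\Hess r}{r}-c\,g_Q,\qquad W=ak-\det(g_Q^{-1}L).
\]
For static metrics this agrees with (\ref{W}). At a point where a
$c$-slice is not tangent to the sphere, choose the frame so that $U=0$.
Then (\ref{gauss}) holds with
\[
H_{11}=L_{11},\quad H_{12}=VL_{01},\quad H_{22}=k+V^2L_{00},\quad
E=L_{11}-aV^2,
\]
and (\ref{detH}) is unchanged. If $W\neq0$, these two equations again
force $E\neq0$ and give Lemma~\ref{alg}(a), so the argument of
Section~\ref{high} applies. Thus for $D\ge5$, in any spherically
symmetric spacetime, a $c$-slice is tangent to the spheres wherever
$W\neq0$.

For $D=4$ this is false. Consider
\[
g=-(r^2-1)\,dt^2+dz^2+r^2d\Omega^2,\qquad r=\frac{2z}{\sin t}>1,\quad
0<t<\pi .
\]
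The hypersurface $t=\theta$ is nowhere tangent to the spheres, and its
metric $dt^2+dz^2+4z^2d\phi^2$ is flat. Yet at $t=\pi/2$, with $c=0$,
we have $a=4/(r^2-1)^2$, $k=-3/r^2$ and $\det L=0$, so $W\neq0$.

\section{Conclusion}

The symmetry assumption in the uniqueness theorem of \cite{BS} can be
removed for every SSSS that does not satisfy Karmarkar's condition on
an interval of radii. For such a spacetime, flatness alone determines
a connected slice in the region of positive mass function, up to time
translation and reflection. Where the mass function is positive the
criterion is sharp. The same holds for slices of any constant curvature
in any dimension $D\ge4$, with $W$ and $k$ defined by (\ref{curv}) and
(\ref{W}). For flat slices in four dimensions, Theorem~\ref{list}
gives every exceptional metric.

The four-dimensional results concern regions where the metric has the
form (\ref{metric}), so they do not cover the interior of a horizon.
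In the region $k\le0$ we have listed the exceptional metrics only for
$D=4$ and $c=0$. For the exceptional metrics with $N^2=A+Br^2$ that
Theorem~\ref{slices} excludes, we have shown that non-symmetric flat
slices exist but have not enumerated them.

\end{document}
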